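\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\bn}{\mathbf n}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Inverse resonance scattering]{Inverse resonance scattering for differential operators of fourth and higher order}
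\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider real self-adjoint differential operators of order $2m\ge4$ on the line with coefficients supported in a given interval. We prove that the eigenvalues and resonances of a generic operator $\partial^4+2\partial p\partial+q$ determine both $p$ and $q$ up to reflection. For every $m\ge 2$ we prove the same for $(-\partial^2)^m+q$, and we show that one reflection coefficient determines all $m$ coefficients of a generic operator of order $2m$. Only one of the two operators being compared has to be generic. The coefficients of the other may be arbitrary real measures on the interval.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Badanin and Korotyaev \cite{BK17a} introduced the resonances of the operator $\partial^4+2\partial p\partial+q$, $\partial=d/dx$, with compactly supported coefficients on the line, and studied their distribution. They pointed out that for higher order operators even inverse scattering remains unsolved. We prove uniqueness theorems for the inverse resonance problem and for the inverse scattering problem.

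Let $n=2m\ge4$. We consider the operator
\begin{equation}\label{H}
H=(-1)^m\partial^{2m}+\sum_{l=0}^{m-1}(-1)^l\partial^l p_l\partial^l,\qquad V=(p_0,\dots,p_{m-1}),\qquad q=p_0,
\end{equation}
with real coefficients supported in a fixed interval $[0,\g]$. The operator of \cite{BK17a} corresponds to $m=2$, $p_1=-2p$. We use the real spaces
\[
\cH_s=W^{s,1}(0,\g),\quad s=0,1,\dots,\qquad \cH_\infty=C^\infty[0,\g],\qquad
\cM=\{\text{finite measures on }[0,\g]\}.
\]
Their elements are extended by zero to $\R$, and values at $0$ and $\g$ are limits from inside. A set is \emph{residual} if it contains a dense $G_\delta$. We write $V^\circ(x)=V(\g-x)$. Objects attached to $V^\circ$, or to a second vector $\wt V$, carry a circle or a tilde.

\subsection{Schr\"odinger operator}
For comparison we recall the case $m=1$.

$\bullet$ On the half-line the eigenvalues and resonances determine a compactly supported potential \cite{K04}, \cite{BKW03}.

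$\bullet$ On the line they do not, even up to reflection \cite{Z01}, \cite{K05}. They give only the modulus of the reflection coefficient. One has to add a sequence of signs attached to its zeros \cite{K05}, or the potential on a half of the support \cite{XY17}.

Our results show that for $m\ge2$ this ambiguity generically disappears.

\subsection{Determinant}
Let $\Sigma=\{k:0<\arg k<\pi/n\}$. We number the roots of $\mu^n=i^n$ so that
\[
\Re \mu_1k>\Re\mu_2k>\dots>\Re\mu_nk,\qquad k\in\Sigma.
\]
Then $\mu_m=-i$ and $\mu_{n+1-a}=-\mu_a$. For $k\in\C\setminus\{0\}$ let $y_b$ be the solution of $Hy=k^ny$ equal to $e^{\mu_bkx}$ for $x<0$. The \emph{transfer matrix} $M(k)$ is defined by
\[
y_b(x)=\sum_{a=1}^nM_{ab}(k)e^{\mu_ak(x-\g)},\qquad x>\g.
\]
Let $M_{I,J}$ be its minor with rows $I$ and columns $J$, and let $[j]=\{1,\dots,j\}$, $[j]'=[j-1]\cup\{j+1\}$. We put
\begin{equation}\label{DR}
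D(k)=e^{-k\g(\mu_1+\dots+\mu_m)}M_{[m],[m]},\qquad
R(k)=e^{-2ik\g}\,\frac{M_{[m]',[m]}}{M_{[m],[m]}}.
\end{equation}
The function $D$ is the normalized Wronskian of the decaying solutions. By the Jost--Pais formula \cite{OY11} it is the Fredholm determinant used in \cite{BK17a}; our proofs use only \eqref{DR}. For brevity, \emph{resonances} will mean all zeros of $D$ in $\C\setminus\{0\}$, with multiplicity, so the eigenvalues are included. The vectors $V$ and $V^\circ$ have the same resonances. Our first main result is a converse.

\begin{theorem}\label{T1}
Let $m=2$. There is a residual subset of $\cH_0\times\cH_0$ such that every $V$ in it has the following property: if $\wt V\in\cM\times\cM$ has the same resonances as $V$, then $\wt V=V$ or $\wt V=V^\circ$.
\end{theorem}

\noindent{\bf Remark.} 1) Thus the zeros of one function determine two coefficients. No norming constants or signs are needed.

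2) Some operators must be excluded. If $H=h^2$, where $h$ is a Schr\"odinger operator with determinant $d$, then $D(k)=d(k)d(ik)$. These operators inherit the non-uniqueness of the second order case.

\subsection{Operators of arbitrary even order}

\begin{theorem}\label{T2}
Let $m\ge2$ and $0\le s\le\infty$. There is a residual subset of $\cH_s$ such that every $q$ in it has the following property: if $\wt q\in\cM$ and the operators $(-\partial^2)^m+q$ and $(-\partial^2)^m+\wt q$ have the same resonances, then $\wt q=q$ or $\wt q=q^\circ$.
\end{theorem}

The function $R$ in \eqref{DR} is the physical reflection coefficient. Indeed, for $k>0$ with $D(k)\ne0$ there is a solution which behaves like $e^{-ikx}+R(k)e^{ikx}$ at $+\infty$ and like a multiple of $e^{-ikx}$ at $-\infty$.

\begin{theorem}\label{T3}
Let $m\ge2$ and $0\le s\le\infty$. There is a residual subset of $\cH_s^m$ such that every $V$ in it has the following property: if $\wt V\in\cM^m$ and $\wt R=R$ on some interval of $\R_+$, then $\wt V=V$.
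\end{theorem}

\noindent{\bf Remark.} 1) For $k>0$ the Born term of $R$ contains only one combination of the $m$ coefficients. So this is not a perturbative result.

2) Again genericity cannot be dropped in general. For real $f\in C_0^\infty(0,\g)$ let $A=\partial^3+f\partial+\partial f$. Then $-A^2$ has the form \eqref{H} with $m=3$, and $R\equiv0$, since the waves $e^{\pm ikx}$ belong to opposite eigenvalues of $A$.

3) We prove uniqueness for explicit dense classes of $V$, see Definition~\ref{adm} and Propositions~\ref{Pmain} and~\ref{P4}. The residual sets then come from compactness.

\medskip
We describe the mechanism. For $k\in\Sigma$ the solutions are filtered by their rates of decay, which gives a flag $\cG_1\subset\dots\subset\cG_{n-1}$. On one boundary ray of $\Sigma$ the spaces of even dimension oscillate, while those of odd dimension continue boundedly across the ray. On the other ray the roles are exchanged. For rough $q$ the oscillating parameters are algebraically independent over the functions which continue. Hence an identity for $\cG_j$ splits into identities for $\cG_{j\pm1}$, and by alternating between the two rays we pass from $\cG_m$ to the whole flag. For $m=1$ the flag has a single member and nothing is gained.

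\subsection{Historical review}
The distribution of resonances of one-dimensional Schr\"odinger operators was determined by Zworski \cite{Z87}. The inverse problems were discussed above; for stability on the line see \cite{Bl12}. Resonances of third order operators were studied in \cite{K16}, and those of fourth order operators in \cite{BK17a}, \cite{BK17b}. The closest inverse result is the Borg type theorem of \cite{BK17a}: an Euler--Bernoulli operator without eigenvalues and resonances is the free one.

The inverse scattering theory of higher order operators is due to Beals, Deift and Tomei \cite{BDT88} and Deift and Zhou \cite{DZ91}; see also Iwasaki \cite{I88} for order four. It uses data on complex rays, such as the couplings between growing and decaying solutions, in addition to the physical scattering matrix. Similarly, inverse spectral problems on an interval use several spectra or the whole Weyl matrix \cite{Le66}, \cite{Y00}, \cite{Bo26}. From the reflection coefficient of a fourth order operator, singularities of a combination of the coefficients were recovered in \cite{THS16}. We know of no earlier general uniqueness theorem on the line, for order at least four, in terms of $R$ or of the resonances.

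Several of our tools are classical. Lemma~\ref{LG} is Birkhoff's construction, see \cite{BDT88}. Lemma~\ref{Lloc} combines the method of spectral mappings \cite{Le66}, \cite{Y00} with Bennewitz's proof \cite{Be01} of Simon's local Borg--Marchenko theorem \cite{S99}. Scaling limits of subharmonic functions come from Azarin's theory \cite{Az09}.

\medskip
The paper is organized as follows. Section~2 collects properties of the transfer matrix. In Section~3 we prove the algebraic independence, and in Section~4 we apply it at the endpoints of the support. Theorems~\ref{T2} and~\ref{T3} are proved in Section~5, and Theorem~\ref{T1} in Section~6.

\section{Properties of the transfer matrix}

\subsection{The well-known facts}
We denote by $c,C$ positive constants, by $\one$ the identity matrix and by $|\cdot|$ the Euclidean norm. Estimates in sectors are meant for large $|k|$. We write $f\approx g$ in an open sector (by default $\Sigma$) if $f-g=O(e^{-c|k|})$ on each closed subsector, with $c$ depending on the subsector.

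$\bullet$ \emph{Compactness} \cite[Th.~4.1.9]{H90}. A sequence of subharmonic functions $u_\nu$ on a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$ to a subharmonic function $u$. Along this subsequence $\limsup\max_Xu_\nu\le\max_Xu$ for each compact $X$.

$\bullet$ \emph{The Ramis--Sibuya theorem} \cite[Ch.~7]{Ba00}. Let finitely many open sectors cover a neighborhood of infinity. On each of them let a bounded analytic function with values in a Banach space be given, and let the differences be $O(e^{-c|k|})$ on the overlaps. Then these functions have a common expansion $\sum_{l\ge0}f_lk^{-l}$, whose remainder after $N$ terms is at most $C^{N+1}N!\,|k|^{-N}$ on closed subsectors. In particular, they are $\approx0$ if the expansion vanishes.

\subsection{The first order system}
Put $y^{[j]}=y^{(j)}$ for $j\le m$ and
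$y^{[m+j]}=(y^{[m+j-1]})'+(-1)^jp_{m-j}y^{(m-j)}$ for $1\le j\le m$. The equation $Hy=k^ny$ reads $y^{[n]}=(ik)^ny$. The substitution $(y^{[j]})_{j=0}^{n-1}=\mathcal VZ$, $\mathcal V_{ja}=(\mu_ak)^j$, gives
\begin{equation}\label{sys}
Z'=(k\Lambda+B)Z,\qquad \Lambda=\diag(\mu_a),\qquad
B_{ab}=-\frac{\mu_a}{nk^{n-1}}\sum_{l=0}^{m-1}(-\mu_a\mu_bk^2)^lp_l .
\end{equation}
We write $B=\sum B_\nu k^{-\nu}$, where $\nu=n-1-2l$ is odd and $B_\nu$ is $p_l$ times a constant matrix without zero entries. The product of any two of these constant matrices vanishes. Hence \eqref{sys} is unambiguous for measures: an atom at $x$ acts by $\one+B(\{x\})$. We take solutions right continuous. The matrix $M$ maps $Z(-0)$ to $Z(\g)$. The form of \eqref{sys} gives three symmetries.

$\bullet$ $M$ preserves the symplectic form $\Omega(Z,W)=\sum_a\mu_a^{-1}Z_aW_{n+1-a}$.

$\bullet$ $M^\circ=\Lambda M^T\Lambda^{-1}$. In particular $D^\circ=D$.

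$\bullet$ Let $\omega=e^{2\pi i/n}$. The matrices $M(\omega k)$ and $\overline{M(\bar k)}$ are obtained from $M(k)$ by the permutations of indices induced by $\mu\mapsto\omega\mu$ and $\mu\mapsto\bar\mu$.

The \emph{Stokes rays} $\arg k\in\frac\pi n\mathbb Z$ cut the plane into $2n$ sectors. By the last symmetry, every statement about $\Sigma$ has a counterpart in each of them.

\begin{lemma}\label{LG}
Let $T$ be the transfer matrix of \eqref{sys} across an interval with ends $x^-\le x^+$. For large $k\in\overline\Sigma$ we have $T=L\Delta U$ with $L$ lower unitriangular, $\Delta$ diagonal and $U$ upper unitriangular, and
\[
L,\ U,\ e^{-k\Lambda(x^+-x^-)}\Delta=\one+O(1/k).
\]
If the coefficients have bounded variation and $B_{\nu'}=0$ for $\nu'<\nu$, then
\begin{equation}\label{Born}
L_{ab}=\int_{x^-}^{x^+}e^{k(\mu_a-\mu_b)(x^+-x)}B_{ab}\,dx+O(k^{-2\nu-1})=O(k^{-\nu-1}),\qquad a>b.
\end{equation}
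\end{lemma}

\begin{proof}
Discard the coefficients outside the interval and consider the equations
\[
\Phi_{ab}(x)=\begin{cases}
\int_{y\le x}e^{k(\mu_a-\mu_b)(x-y)}(B\Phi)_{ab}(y)\,dy,&a>b,\\[1mm]
\delta_{ab}-\int_{y>x}e^{k(\mu_a-\mu_b)(x-y)}(B\Phi)_{ab}(y)\,dy,&a\le b.
\end{cases}
\]
The exponentials are bounded by $1$. So iteration gives a solution $\Phi=\one+O(\int|B|)$, and $\Phi e^{k\Lambda x}$ solves \eqref{sys}. Thus $T=\Phi(x^+)e^{k\Lambda(x^+-x^-)}\Phi(x^--0)^{-1}$. This is the required factorization, with $L=\Phi(x^+)$.

In the second statement $\Phi_{bb}-1$ has variation $O(k^{-\nu})$. Integration by parts in the term $B_{ab}\Phi_{bb}$ shows first that the off-diagonal part of $\Phi$ is $O(k^{-\nu-1})$, and then gives \eqref{Born}.
\end{proof}

Unless another interval is named, $L,\Delta,U$ are the factors of $M$. We have $U=\Lambda L^{\circ T}\Lambda^{-1}$, so statements about $L$ have counterparts for $U$. If $T=T_1T_2$ and $L'$ is the lower factor of $U_1L_2$, then
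\begin{equation}\label{comp}
L=L_1\Delta_1L'\Delta_1^{-1}.
\end{equation}
In particular, modulo $\approx$ the factor $L$ depends only on the coefficients near $x^+$.

For some $N$ the function $k^NM$ is entire of exponential type, and $D\to1$ in $\overline\Sigma$. By Hadamard's theorem, \emph{two operators have the same resonances if and only if $\wt D=D$}.

\subsection{The flags}
Let $\ell_j=\R_+$ if $j\equiv m\pmod 2$, and $\ell_j=e^{i\pi/n}\R_+$ otherwise. Then $\Re(\mu_j-\mu_{j+1})k$ vanishes on $\ell_j$ and is positive on $\ell_{j+1}$. Let $S_j$ be the open sector of opening $2\pi/n$ with bisector $\ell_j$. We call a set $I$ of indices an \emph{arc} if the points $\mu_a$, $a\in I$, are consecutive on the unit circle. Two arcs are \emph{neighbors} if they differ by the rotation $\omega^{\pm1}$. The sets $[j]$ and $[j]'$ are neighboring arcs.

Let $\cG_j$ be the span of the first $j$ columns $g_1,\dots,g_j$ of $L$. These also span the first $j$ columns of $M$, so $\cG_{n-j}$ is the $\Omega$-orthogonal complement of $\cG_j$. The Pl\"ucker coordinates of $\cG_j$, and those of the span of the first $j$ rows of $U$, are
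\[
L^I=M_{I,[j]}/M_{[j],[j]},\qquad U^I=M_{[j],I}/M_{[j],[j]},\qquad |I|=j.
\]
The $j$ largest numbers $\Re\mu_ak$ have the same set of indices on both sides of $\ell_{j+1}$. By Lemma~\ref{LG} and symmetry,
\begin{equation}\label{symb}
L^I,\ U^I\ \text{ are analytic and bounded in }S_{j+1}\text{ for large }k,\qquad |I|=j.
\end{equation}
Put $z_j^+=L_{j+1,j}=L^{[j]'}$ and $z_j^-=U_{j,j+1}$. The vectors $g_j-z_j^+g_{j+1}$ and $g_{j+1}$ belong to the reduced echelon basis of $\cG_{j+1}$. Taking their wedge products with $g_1\wedge\dots\wedge g_{j-1}$, we obtain
\begin{equation}\label{uv}
L^I=u_I+z_j^+v_I,\qquad U^I=u_I'+z_j^-v_I',\qquad |I|=j,
\end{equation}
where $u_I,v_I,u_I',v_I'$ are analytic and bounded in $S_j$. Here $(u_I,v_I)$ equals $(1,0)$ for $I=[j]$ and $(0,1)$ for $I=[j]'$. The Desnanot--Jacobi identity gives
\begin{equation}\label{Pl}
u_Iv_J-u_Jv_I=\pm L^{I\cap J}L^{I\cup J},\qquad |I\cap J|=j-1.
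\end{equation}
If $I,J$ are neighboring arcs of length $m$, then $I\cap J$ is antipodal to the complement of $I\cup J$. Since $\cG_{m+1}=\cG_{m-1}^\perp$, we get
\begin{equation}\label{dual}
L^{I\cup J}=\mathrm{const}\cdot L^{I\cap J}.
\end{equation}
The signs and the nonzero constants here do not depend on $V$.

Finally, the Cauchy--Binet formula for $M=L\Delta U$ gives, for $|I|=|J|=j$,
\begin{equation}\label{CB1}
M_{I,J}/M_{[j],[j]}\approx L^IU^J.
\end{equation}
In a narrow closed subsector of $\overline\Sigma$ containing $\ell_j$ we have to keep two terms of this formula. Uniformly in such a subsector,
\begin{equation}\label{CB2}
M_{I,I}=(u_I,v_I)\,\bn_j\begin{pmatrix}u_I'\\v_I'\end{pmatrix}+O(e^{-c|k|})M_{[j],[j]},\qquad
\bn_j=\begin{pmatrix}M_{[j],[j]}&M_{[j],[j]'}\\M_{[j]',[j]}&M_{[j]',[j]'}\end{pmatrix}.
\end{equation}

\subsection{Local uniqueness}
From now on $V\in\cH_0^m$ and $\wt V\in\cM^m$. Fix $x^+$, discard the coefficients on $(x^+,\infty)$, and let $T(x)$ be the fundamental matrix with $T(x^+)=\one$. For a diagonal matrix $F(k)$ put
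\begin{equation}\label{P}
P(x,k)=\wt T(x)FT(x)^{-1}=\wt\Phi(x)\,e^{k\Lambda(x-x^+)}\,\wt L^{-1}FL\,e^{-k\Lambda(x-x^+)}\,\Phi(x)^{-1}.
\end{equation}
Then $P'=k[\Lambda,P]+\wt BP-PB$. If $P\sim\sum_{l\ge0}P_l(x)k^{-l}$ uniformly in $x$, the integrated form of this equation gives
\begin{equation}\label{rec}
P_l'=[\Lambda,P_{l+1}]+\sum_{\nu\le l}\big(\wt B_\nu P_{l-\nu}-P_{l-\nu}B_\nu\big).
\end{equation}

\begin{lemma}\label{Lloc}
Let $L,\wt L$ correspond to the interval $[0,x^+]$. If $\wt L\approx L$, then $\wt V=V$ on $(x^+-\epsilon,x^+]$ for some $\epsilon>0$. If $\wt L=L$, then $\wt V=V$ on $[0,x^+]$.
\end{lemma}

\begin{proof}
Take $F=\one$. On the bisector of $\Sigma$ we have $P=\one+O(1/k)$ for $|x-x^+|<\epsilon$, and for all $x$ if $\wt L=L$. The entries of $\mathcal VP\mathcal V^{-1}$ are entire functions of $k^n$ of order at most $1/n<1/2$. On a ray the $(j,l)$ entry is $\delta_{jl}+O(k^{j-l-1})$. By the Phragm\'en--Lindel\"of theorem the entries do not depend on $k$, and the first row is $(1,0,\dots,0)$. Hence $P=\one+\sum_{l\ge1}P_lk^{-l}$ is a finite sum, and the column sums of each $P_l$, $l\ge1$, vanish.

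Suppose that $P_\nu=0$ and $\wt B_\nu=B_\nu$ for $1\le\nu<l$. Equation \eqref{rec} with index $l-1$ shows that $P_l$ is diagonal, so $P_l=0$. The diagonal part of \eqref{rec} with index $l$ then gives $\wt B_l=B_l$. Induction completes the proof.
\end{proof}

\section{Algebraic independence}

\subsection{Fields of asymptotic germs}
For an open sector $S\supset\Sigma$ let $\cA(S)$ be the ring of functions which, on each closed subsector, are analytic for large $k$ and satisfy $\log|f|\le o(|k|)$. By compactness and the maximum principle, any limit of $r^{-1}\log|f(rk)|$ as $r\to\infty$ is either identically zero or negative (possibly $-\infty$) throughout $S$. By the two-constants theorem,
\begin{equation}\label{ray}
\text{if $f\in\cA(S)$ decays exponentially on one ray in $S$, then $f\approx0$ in $S$.}
\end{equation}

Fix a closed disc $X\subset\Sigma$ and put $\tau_f(r)=r^{-1}\log\max_{rX}|f|$. A function may be small at some scales $r$ and not at others. We therefore fix an ultrafilter $\cU$ on $\R_+$ converging to $\infty$, and put
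\[
\mathfrak p=\{f\in\cA(\Sigma):\lim\nolimits_{\cU}\tau_f<0\}.
\]
This ideal is prime. Indeed, if $f,g\notin\mathfrak p$, then along a common sequence both scaled logarithms tend to $0$ in $L^1_{loc}$, and $\tau_{fg}$ tends to its $\cU$-limit. This limit must then be $0$.

Let $K$ be the field of fractions of $\cA(\Sigma)/\mathfrak p$. We have $f\approx0$ if and only if $f=0$ in $K$ for every $\cU$. If $f\ne0$ in $K$ for every $\cU$, then $r^{-1}\log|f(rk)|\to0$ in $L^1_{loc}(\Sigma)$. We also need the following observation:
\begin{equation}\label{conn}
\text{if for every $\cU$ exactly one of $f_1,f_2$ vanishes in $K$, then it is always the same one.}
\end{equation}
Indeed, the assumption implies that for some $c>0$ and all large $r$ exactly one of the inequalities $\tau_{f_1}(r)<-c$, $\tau_{f_2}(r)<-c$ holds. They define open sets, and a half-line is connected.

Let $K_j\subset K$ be the subfield generated by $\cA(S_j)$. It depends only on the parity of $j$. We regard $\cG_j$ as a subspace of $K^n$. By \eqref{symb} it is defined over $K_{j+1}$, and by \eqref{uv} it is defined over $K_j(z_j^+)$.

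\subsection{Admissible coefficients}
Fix $l_*\in\{0,m-1\}$. Below, both $V$ and $\wt V$ have zero coefficients for $l>l_*$. We put $p_*=p_{l_*}$ and $\nu_*=n-1-2l_*$.

\begin{definition}\label{adm}
The vector $V$ is admissible if

i) $p_1,\dots,p_{m-1}$ are piecewise $C^\infty$ on $[0,\g]$;

ii) for some $s\ge0$ we have $q\in\cH_s$, the function $q^{(s)}$ has bounded variation on $(0,\g)$, and its jump points are dense in $(0,\g)$ and linearly independent over the algebraic numbers;

iii) the numbers $|p_*(0)|$ and $|p_*(\g)|$ are nonzero and distinct.
\end{definition}

Countable dense independent sets are constructed by induction, so admissible vectors are dense in $\cH_s^{l_*+1}$ for each finite $s$. For admissible $V$, formula \eqref{Born} gives
\begin{equation}\label{edge}
L_{ab}=(1+o(1))\frac{B_{\nu_*,ab}(\g)}{(\mu_b-\mu_a)k^{\nu_*+1}},\qquad a>b,
\end{equation}
on closed subsectors of $\overline\Sigma$ on which $\Re(\mu_b-\mu_a)k>0$. If $I$ is obtained from $[j]$ by replacing one index $b$ by $a$, then $L^I=\pm L_{ab}+O(k^{-2\nu_*-2})$. So $|L^I|\asymp|k|^{-\nu_*-1}$ on closed subsectors of $S_{j+1}$.

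\begin{lemma}\label{Lind}
Let $V$ be admissible. Let $z_a^+=L_{a+1,a}$ correspond to an interval with right end $x^+\in(0,\g]$, and let $z_a^-=U_{a,a+1}$ correspond to a possibly different interval with left end $x^-\in[0,\g)$, both of positive length. Then for each $j$ and $\cU$ the elements $z_a^\pm$, $1\le a\le m$, $a\equiv j\pmod2$, are algebraically independent over $K_j$.
\end{lemma}

\begin{proof}
\emph{Step 1: asymptotics.} The numbers $\alpha_a=|\mu_{a+1}-\mu_a|=2\sin\frac{\pi a}n$, $a\le m$, are algebraic and distinct. There is a variable $\zeta=e^{i\theta}k$ such that $k(\mu_{a+1}-\mu_a)=i\alpha_a\zeta$ for all $a\equiv j$. It is real on $\ell_j$, and $\Im\zeta>0$ in $\Sigma$. Put $N=n+s$. We claim that
\begin{equation}\label{Z}
z_a^\pm\approx\varphi_a^\pm+k^{-N}Z_a^\pm,\qquad
Z_a^\pm=\int e^{\pm i\alpha_a\zeta(x^\pm-x)}d\varrho_a^\pm(x)+O(1/k)\quad\text{in }\overline\Sigma.
\end{equation}
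Here $\varphi_a^\pm$ is rational, $Z_a^\pm$ is analytic, and $\varrho_a^\pm$ is a finite measure on $\{\pm(x^\pm-x)>0\}$. Its atoms are jump points of $q^{(s)}$, and they include all jump points of this half-line close enough to $x^\pm$.

By reflection it suffices to treat $z_a^+$. By \eqref{comp} we may multiply $V$ by a smooth cutoff equal to $1$ near $x^+$, so that $p_1,\dots,p_{m-1}$ become smooth on $(-\infty,x^+]$ and $V$ vanishes near $0$. Define $\Phi_0=\one$ and matrices $\Phi_1,\dots,\Phi_N$, vanishing for $x<0$, by
\[
[\Lambda,\Phi_{l+1}]=\Phi_l'-\sum_{\nu\le l} B_\nu\Phi_{l-\nu}.
\]
The off-diagonal part of this equation determines the off-diagonal part of $\Phi_{l+1}$, and its diagonal part determines the diagonal of $\Phi_l$. By induction $\Phi_l^{(N-l)}$ has bounded variation on $(-\infty,x^+)$. For $a\ne b$ the jumps of $\Phi_{N,ab}$ are those of $-(\mu_a-\mu_b)^{-s-1}B_{n-1,ab}^{(s)}$.

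Let $\widehat\Phi=\sum_{l<N}\Phi_lk^{-l}$. The substitution $Z=\widehat\Phi W$ replaces $B$ by
\[
-k^{1-N}[\Lambda,\Phi_N]+k^{-N}B_*(x)+O(k^{-N-1})
\]
with a bounded matrix $B_*$. Let $L_W$ be the lower factor for the new system. We take the first iteration in the proof of Lemma~\ref{LG} and integrate by parts. This gives $L_W=\one+O(k^{-N})$ and shows that $(L_W)_{a+1,a}$ has the form \eqref{Z}. Finally, $L$ is the lower factor of $\widehat\Phi(x^+)L_W$. Up to $O(k^{-N-1})$ it is the sum of $L_W-\one$ and the lower factor of $\widehat\Phi(x^+)$, which is rational in $k$. This proves \eqref{Z}.

\emph{Step 2: freezing the coefficients of a relation.} If the lemma fails, there is a finite sum $E=\sum_\beta f_\beta Z^\beta\in\mathfrak p$, where the $Z^\beta$ are distinct monomials in the $Z_a^\pm$, and the $f_\beta\in\cA(S_j)$ are not all in $\mathfrak p$. Let $f=(f_\beta)$. Take a small disc $\Pi$ centered on $\ell_j$, its half $\Pi^+=\Pi\cap\Sigma$, and a closed disc $\Pi_0\subset\Pi^+$. Along some sequence $r\to\infty$ we have $|E|\le e^{-cr}$ on $r\Pi_0$ and $r^{-1}\log|f(rk)|\to0$ in $L^1_{loc}(S_j)$. In particular, the Riesz measure of $\log|f|$ has mass $o(r)$ in $r\Pi$.

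In $r\Pi^+$ write $\log|f|=\Re g-G$, where $g$ is analytic, $\Re g$ is the least harmonic majorant, and $G\ge0$ is the Green potential. Then $\Re g\le o(r)$, and $\Re g=o(r)$ on $r\Pi_0$ by Harnack's inequality. The function $e^{-g}E$ is bounded in $r\Pi^+$ uniformly in $r$, and it is exponentially small on $r\Pi_0$. The harmonic measure of $\Pi_0$ in $\Pi^+$ is at least $c\Im\zeta$ near the middle half of the diameter. Hence
\begin{equation}\label{dec}
|e^{-g}E|\le Ce^{-c\Im\zeta}
\end{equation}
within a distance $cr$ of the middle half of the diameter of $r\Pi^+$.

The Green function of the upper half-plane has a uniformly bounded integral over the line $\Im\zeta=1$. Since the mass is $o(r)$, there are points $\xi_r$ in that middle half with $G(\xi_r+i)\to0$. Along a subsequence, $(e^{-g}f)(\xi_r+\zeta)$ converges in $\Im\zeta>0$ to an analytic vector of norm at most $1$, whose norm at $\zeta=i$ is $1$. So the limit is a constant unit vector. Let $Q\ne0$ be the polynomial with these coefficients.

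We may also assume that $e^{\pm i\alpha_a\xi_r(x^\pm-x)}$ converges weakly-$*$ in $L^\infty(|\varrho_a^\pm|)$. The limit has modulus $1$ at every atom. Then $Z_a^\pm(\xi_r+\zeta)\to\int e^{i\zeta t}d\sigma_a^\pm(t)$, where $\sigma_a^\pm$ is a finite measure on $\R_+$. Its atoms are exactly the points $\pm\alpha_a(x^\pm-x)$, with $x$ an atom of $\varrho_a^\pm$. By \eqref{dec} and the Paley--Wiener theorem, the convolution polynomial $Q(\sigma)$ vanishes on $[0,c)$.

\emph{Step 3: atoms.} Call a jump point \emph{free} if it is not a linear combination, with algebraic coefficients, of $x^+,x^-$ and the other jump points. The linear relations among all these numbers form a space of dimension at most two. So all but finitely many jump points are free.

Take a monomial of $Q$ of top degree $d$. For each of its $d$ factors choose an atom of the corresponding measure, using $d$ distinct free points, so that the sum $t$ of these atoms is less than $c$. Any representation of $t$ as a sum of at most $d$ atoms of the measures $\sigma_a^\pm$ must contain all the chosen free points. So it contains each of them exactly once, and with the same coefficient $\pm\alpha_a$. This coefficient identifies the measure. Hence only the chosen monomial contributes to $Q(\sigma)(\{t\})$, and its contribution is nonzero. This is a contradiction.
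\end{proof}

\begin{corollary}\label{Cflag}
Let $V$ be admissible, and let the flag $(\cG_j)$ correspond to $[0,x^+]$, $0<x^+\le\g$.

i) $L^I\ne0$ in $K$ for every $I$.

ii) Let $(\cG_j')$ be a complete flag in $K^n$ such that each $\cG_j'$ is defined over $K_{j+1}$. If $\cG'_j=\cG_j$ for one $j$ with $0<j<n$, then this holds for all $j$.
\end{corollary}

\begin{proof}
By Lemma~\ref{Lind} and $\cG_{n-j}=\cG_j^\perp$, no $\cG_j$ with $0<j<n$ is defined over $K_j$, that is, $z_j^+\notin K_j$.

i) If $L^{I\cap J}L^{I\cup J}\ne0$ in \eqref{Pl}, then $L^I,L^J\neq0$ by \eqref{uv}. So the set of permutations $w$ with $L^{w[j]}\ne0$ for all $j$ is invariant under adjacent transpositions. It contains the identity, hence all permutations.

ii) If $\cG'_{j-1}\ne\cG_{j-1}$, then $\cG_j=\cG_{j-1}+\cG'_{j-1}$. If $\cG'_{j+1}\ne\cG_{j+1}$, then $\cG_j=\cG_{j+1}\cap\cG'_{j+1}$. In both cases $\cG_j$ would be defined over $K_j$.
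\end{proof}

\section{The flags at the endpoints}

In this section $V$ is admissible. Our goal is the following result.

\begin{proposition}\label{Pedge}
i) If $\wt R=R$, then $\wt L\approx L$.

ii) Let $\wt D=D$. After replacing $\wt V$ by $\wt V^\circ$ if necessary, we have
\[
\wt L\approx FLF^{-1},\qquad \wt U\approx FUF^{-1}
\]
for a diagonal matrix $F$. For either parity of $j$ one can choose $F$ with entries in $\cA(S_j)$ and $F\to\one$ on closed subsectors of $S_j$. If $l_*=0$, one can take $F=\one$.
\end{proposition}

\subsection{Two lemmas}
For $1\le j\le m$ let $I_0,[j],[j]',I_1$ be four consecutive arcs. Let $\mathbf A_j$ be the $4\times4$ matrix whose rows are $(u_I,v_I)\otimes(u_I',v_I')$ for these arcs. By \eqref{Pl} and Corollary~\ref{Cflag}, $v_{I_0}$ and $u_{I_1}$ are nonzero in $K$. We have
\[
\det\mathbf A_j=\pm u_{I_0}v_{I_1}u'_{I_0}v'_{I_1}(\chi_j-\chi_j'),\qquad
\chi_j=\frac{v_{I_0}u_{I_1}}{u_{I_0}v_{I_1}},
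\]
where $\chi_j'$ is formed from $u',v'$. Since $\chi_j$ is invariant under diagonal conjugation, $\chi_j'=\chi_j^\circ$.

\begin{lemma}\label{Lrank}
The denominators of $\chi_j,\chi_j'$ and the determinant $\det\mathbf A_j$ are nonzero in $K$. For $j\ge2$ we have $|\det\mathbf A_j|\ge|k|^{-C}$ on closed subsectors of $\Sigma$.
\end{lemma}

\begin{proof}
Let $j\ge2$ and $\kappa=p_*(\g)k^{-\nu_*-1}$. Up to a sign and $O(\kappa^2)$, each of $u_{I_0},v_{I_1}$ is a single off-diagonal entry of $L$. By \eqref{Pl}, each of $v_{I_0},u_{I_1}$ is, up to a sign, a product of two coordinates $L^I$, where $I$ differs from $[j-1]$ or $[j+1]$ in one element. So \eqref{edge} gives $\chi_j\sim\mathrm{const}\cdot\kappa^2$ with a nonzero constant independent of $V$. It remains to use $|p_*(\g)|\ne|p_*(0)|$.

For $j=1$ we have $\chi_1=L^{13}L^{24}/(L^{23}L^{14})$, where $13$ stands for $\{1,3\}$, and so on. By Corollary~\ref{Cflag} this is a nonzero rational function of $z_2^+=L^{13}$ over $K_2$. At $z_2^+=0$ its denominator equals $\pm L^{3}L^{134}\neq0$ by \eqref{Pl}. So $\chi_1$ vanishes there and is not constant. Since $\chi_1'\in K_2(z_2^-)$, Lemma~\ref{Lind} gives $\chi_1\ne\chi_1'$.
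\end{proof}

For $j=1,2$ and for sets $I$ obtained from $[j]$ by replacing one element, put $f_I=\wt L^I/L^I$. By \eqref{symb} and \eqref{edge}, $f_I$ is polynomially bounded on closed subsectors of $S_{j+1}$.

\begin{lemma}\label{Lgauge}
Let $F=\diag(\wt L_{a1}/L_{a1})$. Suppose that $\wt LF\approx FL$ and that the functions $1/f_I$ are also polynomially bounded on closed subsectors of $S_{j+1}$. Then, for either parity of $j$, the matrix $F$ agrees modulo $\approx$ with a diagonal matrix over $\cA(S_j)$ which tends to $\one$. If $l_*=0$, then $F\approx\one$.
\end{lemma}

\begin{proof}
\emph{Step 1: expansions.} By symmetry, in each of the $2n$ sectors there is a diagonal matrix which maps the flag of $V$ to that of $\wt V$ modulo $\approx$. Normalize its first entry to be $1$. If $I$ arises by replacing $b$ by $a$, then $f_I\approx F_{aa}/F_{bb}$ in both halves of $S_{j+1}$. So in both halves the entries of $F$ are given, modulo $\approx$, by the same products of the functions $f_I^{\pm1}$.

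We thus obtain an analytic, polynomially bounded representative of $F$ in the sector of half-opening $\frac{2\pi}{3n}$ around each Stokes ray. The differences are exponentially small on the overlaps. By the Ramis--Sibuya theorem, after multiplication by an integer power of $k$ we have $F\sim\sum_{l\ge0}F_lk^{-l}$ with $F_0\neq0$.

Define $P$ by \eqref{P} with $x^+=\g$ in each of these sectors. For $|x-\g|\le\epsilon$ and small $\epsilon$ we have $P=\wt\Phi F\Phi^{-1}+O(e^{-c|k|})$ on the closures of the overlaps. By the Phragm\'en--Lindel\"of theorem $P$ is bounded in each sector, uniformly in $x$. A second use of the Ramis--Sibuya theorem gives $P\sim\sum P_l(x)k^{-l}$ with bounded $P_l$ satisfying \eqref{rec}. Here $P_l(\g)=F_l$. Since $\Phi,\wt\Phi=\one+O(k^{-\nu_*})$, we also have $P_l=F_l$ for $l<\nu_*$.

\emph{Step 2: the leading term.} Equation \eqref{rec} with $l=\nu_*-1$ shows that $P_{\nu_*}$ is diagonal a.e. With $l=\nu_*$ it gives
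\[
\wt p_*F_{0,bb}-p_*F_{0,aa}=\mathrm{const}\cdot P_{\nu_*+1,ab},\qquad a\ne b.
\]
So $\wt p_*$ is a bounded function. Since $B_\nu=\wt B_\nu=0$ for even $\nu$, equation \eqref{rec} now shows that $P_{\nu_*+1}$ is Lipschitz. Thus the left side tends to $0$ as $x\to\g-0$. As $p_*(\g)\ne0$ and $n\ge3$, all the entries $F_{0,aa}$ are equal. Hence no power of $k$ was needed, and $F_0=\one$.

\emph{Step 3: the case $l_*=0$.} It suffices to show that $F_l=0$ for $l\ge1$. Otherwise let $F_N=\diag(\phi_a)$ be the first nonzero one. It is not scalar, because $\phi_1=0$. Put $w=\wt q-q$, $Q_l=P_l-F_l$, $X_{ab}=-\mu_a/n$ and $\xi=x-\g\le0$. All $Q_l$ are Lipschitz and vanish at $\xi=0$, and
\begin{equation}\label{Q}
Q_l'=[\Lambda,Q_{l+1}]+wXP_{l-n+1}+q[X,P_{l-n+1}],\qquad l\ge n-1.
\end{equation}
We have $Q_l=0$ for $l<n-1$. For $l=n-1$ equation \eqref{Q} gives
\begin{equation}\label{w}
wX_{ab}=-(\mu_a-\mu_b)Q_{n,ab}\quad(a\ne b),\qquad Q_{n-1}'=O(w).
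\end{equation}

We claim that, for $t=n,\dots,n+N$, we have $Q_l=O(\xi^{t-l})$ for all $l\le t$. This is clear for $t=n$. Suppose that it holds for some $t<n+N$. Then $w=O(\xi^{t-n})$, and the last two terms in \eqref{Q} are $O(\xi^{t-l})$ for $n\le l\le t$. Integrating \eqref{Q} for $l=t,t-1,\dots,n$ and then using \eqref{w}, we get the claim for $t+1$.

With $t=n+N$, equation \eqref{Q} gives $Q'_{n+N-1}=q(\g)[X,F_N]+o(1)$, and $Q_l'=[\Lambda,Q_{l+1}]+o(\xi^{n+N-1-l})$ for $n\le l<n+N-1$. Integrating $N$ times and using \eqref{w}, we obtain
\[
w=q(\g)\frac{\xi^N}{N!}\Big((\mu_a-\mu_b)^N(\phi_a-\phi_b)+o(1)\Big)\qquad\text{for all }a\ne b.
\]
So $\phi_a-\phi_b$ is a fixed nonzero multiple of $(\mu_a-\mu_b)^{-N}$, and $N$ is odd. Apply this to three roots proportional to $1,e^{2i\theta},-1$, where $\theta=\pi/n$. We get $(-i\sin\theta)^{-N}+(\cos\theta)^{-N}=e^{iN\theta}$. The real part of the left side exceeds $1$, a contradiction.
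\end{proof}

\subsection{Proof of Proposition \ref{Pedge}}
i) We first show that the principal minors of $\wt M$ have full size. Let $d_j=M_{[j],[j]}$ and $h_j(k)=\g\max_{|I|=j}\Re\sum_{a\in I}\mu_ak$. By \eqref{CB1}, Corollary~\ref{Cflag} and symmetry, $r^{-1}\log|d_j(rk)|\to h_j$ in $L^1_{loc}(\C\setminus\{0\})$. The function $h_j$ is harmonic off the rays $\omega^t\ell_j$, $t\in\mathbb Z$. From $\det\bn_m=d_{m-1}d_{m+1}$ and $\wt R=R$ we see that
\[
d_{m-1}d_{m+1}\wt d_m/d_m=\wt d_mM_{[m]',[m]'}-\wt M_{[m]',[m]}M_{[m],[m]'}
\]
is analytic in $\C\setminus\{0\}$. Let $u$ be any scaling limit of $\log|\wt d_m|$. Then $u$ and $u-h_m+h_{m-1}+h_{m+1}$ are subharmonic. The singular rays of $h_m$ and $h_{m\pm1}$ are different, so $u-h_m$ is subharmonic in $\C\setminus\{0\}$. By Lemma~\ref{LG} it is nonpositive and vanishes in $\Sigma$. Hence $u=h_m$, and \eqref{CB1} gives $\wt L^I\wt U^I\ne0$ in $K$ for all arcs of length $m$.

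Fix $\cU$. The identities $\wt R(\omega^tk)=R(\omega^tk)$ and \eqref{CB1} now give $\wt L^J/\wt L^I=L^J/L^I$ for neighboring arcs. So $\wt L^I=L^I$ for all arcs of length $m$.

We show by descending induction that $\wt L^I=\pm L^I$ for arcs of each length $j\le m$, with signs depending on $I$. If this holds for $j$, then $\wt z_j^+=\pm z_j^+\notin K_j$. Comparing coefficients in \eqref{uv}, we see that the determinants \eqref{Pl} for $V$ and $\wt V$ agree up to signs, and agree exactly if $j=m$. For $j=m$, formula \eqref{dual} gives $(\wt L^{I\cap J})^2=(L^{I\cap J})^2$. For $j<m$ we cancel the factor $\wt L^{I\cup J}=\pm L^{I\cup J}\ne0$. This proves the statement for $j-1$.

For $j=1$ we get $\wt\cG_1=F\cG_1$, where $F=\diag(\wt L_{a1}/L_{a1})$ has entries $\pm1$ in $K$. Corollary~\ref{Cflag} ii), applied to $(F^{-1}\wt\cG_j)$, gives $\wt LF=FL$ in $K$. As $\cU$ is arbitrary, $\wt LF\approx FL$, $F^2\approx\one$ and $f_I^2\approx1$. By \eqref{ray} the last relation holds in $S_{j+1}$. Lemma~\ref{Lgauge} gives $F\to\one$, so $F\approx\one$.

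\smallskip
ii) Fix $\cU$ and put $Y_I=L^IU^I$. The identities $\wt D(\omega^tk)=D(\omega^tk)$ mean that $\wt M_{I,I}=M_{I,I}$ for all arcs of length $m$. So $\wt Y_I=Y_I$ for these arcs. We show by descending induction that $\wt Y_I=\pm Y_I$ for arcs of each length $j\le m$.

Assume this for $j$ and write $z^\pm=z_j^\pm$. By Lemmas~\ref{Lind} and~\ref{Lrank}, the $Y_I$ span the four-dimensional $K_j$-space with basis $1,z^+,z^-,z^+z^-$. The $\wt Y_I$ lie in the span of $1,\wt z^+,\wt z^-,\wt z^+\wt z^-$, so these elements form another basis of that space. Thus $\wt z^\pm$ are nonconstant polynomials in $z^+,z^-$, and their product is $\wt Y_{[j]'}=\pm z^+z^-$. There are two cases:
\[
\text{(a)}\quad\wt z^\pm\in K_jz^\pm,\qquad\qquad\text{(b)}\quad\wt z^\pm\in K_jz^\mp .
\]
In case (a), unique factorization of $Y_I$ gives
\begin{equation}\label{cI}
\wt L^I=c_IL^I,\qquad \wt U^I=\pm c_I^{-1}U^I,\qquad c_I\in K_j .
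\end{equation}
In case (b) the same holds with $L^I$ and $U^I$ interchanged on the right. In both cases the products $(u_Iv_J-u_Jv_I)(u_I'v_J'-u_J'v_I')$ for $V$ and $\wt V$ agree up to signs, and agree exactly if $j=m$. As in part i), formulas \eqref{Pl} and \eqref{dual} give the statement for $j-1$.

Now let $j=1$. In case (a) we have $\wt\chi_1=\chi_1$ and $\wt\chi_1'=\chi_1'$. In case (b) the right sides are interchanged. Since $\chi_1\ne\chi_1'$, we may clear denominators and apply \eqref{conn}. It follows that the same case occurs for all $\cU$. Replacing $\wt V$ by $\wt V^\circ$ if necessary, we assume that it is (a).

Put $F=\diag(\wt L_{a1}/L_{a1})$ and $G=\diag(\wt U_{1a}/U_{1a})$. Their entries lie in $K_1$ by \eqref{cI} and in $K_2$ by \eqref{symb}, and $(FG)^2=\one$ in $K$. Corollary~\ref{Cflag} ii) and its counterpart for rows give, since $\cU$ is arbitrary,
\[
\wt LF\approx FL,\qquad G\wt U\approx UG,\qquad (FG)^2\approx\one .
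\]
Hence $(f_I\wt U^I/U^I)^2\approx1$, and by \eqref{ray} this holds in $S_{j+1}$. So Lemma~\ref{Lgauge} applies to the pair $V,\wt V$ and to the pair $V^\circ,\wt V^\circ$. It gives $F,G\to\one$, whence $FG\approx\one$, and it gives the remaining assertions. \qed

\section{Proof of the main Theorems for arbitrary order}

\subsection{The interior of the support}

\begin{lemma}\label{Lint}
Let $V$ be admissible and $\wt L\approx L$. If $\wt R-R$ decays exponentially on some ray in $\Sigma$, then $\wt V=V$.
\end{lemma}

\begin{proof}
Suppose that $\wt V\ne V$, and let $x_*=\max\operatorname{supp}(\wt V-V)$. By Lemma~\ref{Lloc}, $x_*<\g$. In this proof $L,\wt L$, their flags and $z_a^+$ correspond to $[0,x_*]$, while $U$ and $z_a^-$ correspond to the common part $(x_*,\g]$.

Fix $\cU$. Let $\cF_{n-j}\subset K^n$ be the common kernel of the first $j$ rows of $U$. It is defined over $K_{j+1}$, and $\cF_j^\perp=\cF_{n-j}$. Since $L,\wt L,U\to\one$, it is complementary to both $\cG_j$ and $\wt\cG_j$.

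Let $L',\wt L'$ be the lower factors of $UL,U\wt L$. By \eqref{DR} and \eqref{comp},
\[
\wt L'_{m+1,m}-L'_{m+1,m}=(1+o(1))e^{2ikx_*}(\wt R-R).
\]
By \eqref{ray} the left side is $\approx0$. This means that the lines $\cG_m\cap\cF_{m+1}$ and $\wt\cG_m\cap\cF_{m+1}$ have the same image in $\cF_{m+1}/\cF_{m-1}$. In particular these lines are $\Omega$-orthogonal, and
\begin{equation}\label{def}
\wt\cG_m=\wt\cG_{m-1}+\Big(\wt\cG_{m+1}\cap\big(\cF_{m-1}+(\cG_m\cap\cF_{m+1})\big)\Big).
\end{equation}
Indeed, the last intersection is the line $\wt\cG_m\cap\cF_{m+1}$, because $\wt\cG_{m+1}\cap\cF_{m-1}=0$. By \eqref{def}, $\wt\cG_m$ is defined over $K_m(z_m^+)$.

For $\xi\in\cG_m$ let $\wt\xi\in\wt\cG_m$ be the vector with $\wt\xi-\xi\in\cF_m$. The three spaces are Lagrangian, so the form $W(\xi,\eta)=\Omega(\xi,\wt\eta)$ on $\cG_m$ is symmetric. Put $E_j=\cG_m\cap\cF_{n-j}$, $0\le j\le m-1$; it has dimension $m-j$. We have shown that $W=0$ on $E_{m-1}$.

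Suppose that $W=0$ on $E_j$ but not on $E_{j-1}$. Let $K'=K_j$ if $j\not\equiv m$, and $K'=K_j(z_m^+,z_m^-)$ if $j\equiv m\pmod2$. Then $W$, $E_{j-1}$ and $\cF_m$ are defined over $K'$. The hyperplane $E_j\subset E_{j-1}$ is given by a linear factor of a nonzero quadratic form over $K'$. So $E_j$, and hence $\cF_{n-j}=E_j+\cF_m$, is defined over an algebraic extension of $K'$. Thus $z_j^-$ is algebraic over $K'$, contrary to Lemma~\ref{Lind}. (If $x_*=0$, then $z_m^+=0$ and only the $z_a^-$ are involved.) By induction $W=0$ on $E_0=\cG_m$, that is, $\wt\cG_m=\cG_m$.

If $x_*>0$, Corollary~\ref{Cflag} gives $\wt L=L$ in $K$ for every $\cU$. Then Lemma~\ref{Lloc} contradicts the choice of $x_*$. If $x_*=0$, the equality $\wt\cG_m=\cG_m$ gives $\wt B_{n1}(\{0\})=0$ identically in $k$. Then $\wt V$ has no atom at $0$, which is again a contradiction.
\end{proof}

\begin{proposition}\label{Pmain}
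Let $V$ be admissible.

i) If $\wt R=R$, then $\wt V=V$.

ii) If $l_*=0$ and $\wt D=D$, then $\wt V=V$ or $\wt V=V^\circ$.
\end{proposition}

\begin{proof}
Part i) follows from Proposition~\ref{Pedge} i) and Lemma~\ref{Lint}.

ii) By Proposition~\ref{Pedge} ii) we may assume that $\wt L\approx L$ and $\wt U\approx U$. By \eqref{ray}, $\wt{\mathbf A}_m\approx\mathbf A_m$ in $S_m$. Regard $\bn_m$ as a vector in $\C^4$. Then \eqref{CB2} gives $\mathbf A_m(\wt\bn_m-\bn_m)=O(e^{-c|k|})M_{[m],[m]}$, with the same $c$ on all rays in $\Sigma$ close to $\R_+$. By Lemma~\ref{Lrank}, on these rays $\wt R-R=O(|k|^Ce^{2\g\Im k-c|k|})$. This decays exponentially if $\arg k$ is small, so Lemma~\ref{Lint} applies.
\end{proof}

\subsection{Proof of Theorems \ref{T2} and \ref{T3}}\label{Baire}
For fixed $k$, the matrix $M$ is weakly-$*$ continuous on bounded subsets of $\cM^m$. Indeed, the product of two of the constant matrices in \eqref{sys} vanishes. So the integrands of the Dyson series, extended by zero from the simplex to the cube, are continuous. Moreover, bounded sets in $\cM$ are relatively compact in $H^{-1}(\R)$.

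For Theorem~\ref{T2}, let $\mathcal C_N$ be the set of $q\in\cH_0$ for which there is $\wt q\in\cM$ with
\[
\wt D=D,\qquad \|\wt q\|_{\cM}\le N,\qquad \|\wt q-q\|_{H^{-1}}\ge1/N,\qquad\|\wt q-q^\circ\|_{H^{-1}}\ge1/N.
\]
By weak-$*$ compactness $\mathcal C_N$ is closed in $\cH_0$. By Proposition~\ref{Pmain} it contains no admissible potential. Hence $\mathcal C_N\cap\cH_s$ is closed and nowhere dense in $\cH_s$ for finite $s$. If $\mathcal C_N$ contained an open subset of $\cH_\infty$, then, being closed, it would contain a ball of some $\cH_s$ with finite $s$. So the same holds for $s=\infty$. The complement of $\bigcup_N\mathcal C_N$ is the required residual set.

For Theorem~\ref{T3} we take $l_*=m-1$ and omit the condition involving reflection. Equality of $\wt R$ and $R$ on an interval is equivalent to the identity $\wt M_{[m]',[m]}M_{[m],[m]}=M_{[m]',[m]}\wt M_{[m],[m]}$ for all $k\neq0$. This identity passes to limits, so the same proof applies. \qed

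\section{Fourth order operators}

Now $m=2$, $l_*=1$ and $(\mu_a)=(1,-i,i,-1)$. Step~3 in the proof of Lemma~\ref{Lgauge} is no longer available, and we remove $F$ by a global argument. We need two more conditions.

\smallskip
(J) The coefficient $p_1$ is smooth on $[0,\frac\g2]$ and on $[\frac\g2,\g]$, and $d=p_1(\frac\g2-0)-p_1(\frac\g2+0)\ne0$.

(I) For each $k\ne0$, no row or column of $M(k)$ contains two zeros.

\begin{proposition}\label{P4}
Let $V$ be admissible and satisfy {\rm(J)} and {\rm(I)}. If $\wt D=D$, then $\wt V=V$ or $\wt V=V^\circ$.
\end{proposition}

\subsection{Proof of Proposition \ref{P4}}
We assume that $\wt V$ has been reflected, if necessary, as in Proposition~\ref{Pedge} ii). We study the vector
\[
g(k)=\big(\wt M_{aa}-M_{aa}\big)_{a=1}^4 .
\]
In Steps 1--4 we show that either $\wt M$ is diagonally conjugate to $M$, or $g$ has one particular indicator. Step~5 excludes this indicator.

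\smallskip
\emph{Step 1: coordinates near $\R_+$.} Write the first column of $M$ as $A\cdot(1,\alpha,\beta,\rho)^T$, and let $\bn=\bn_2=(n_{jl})$. Since $M$ is symplectic, $\det\bn=A^2$ and
\begin{equation}\label{block}
M=\mathbf L\,\diag(A,\ \bn/A,\ 1/A)\,\Lambda\mathbf L^{\circ T}\Lambda^{-1},\qquad
\mathbf L=\begin{pmatrix}1&0&0&0\\\alpha&1&0&0\\\beta&0&1&0\\\rho&i\beta&-i\alpha&1\end{pmatrix}.
\end{equation}
In the notation of \eqref{uv}, with $J=i\alpha\beta/\rho$, we have
\[
u_{24}=-\rho(1-J),\quad v_{24}=-i\alpha^2,\quad u_{34}=i\beta^2,\quad v_{34}=-\rho(1+J).
\]
Put $\zeta=v_{24}/u_{24}$, $\eta=u_{34}/v_{34}$, $\sigma_1=u_{24}u_{24}^\circ$ and $\sigma_2=v_{34}v_{34}^\circ$. The four minors determined by $D$ are $n_{11}$, $n_{22}$ and
\begin{equation}\label{D34}
\begin{aligned}
-M_{24,24}&=\sigma_1(n_{11}+\zeta n_{21}-\zeta^\circ n_{12}-\zeta\zeta^\circ n_{22})+\mathrm{const}\cdot\alpha\alpha^\circ-A^{-2}n_{11},\\
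-M_{34,34}&=\sigma_2(n_{22}+\eta n_{12}-\eta^\circ n_{21}-\eta\eta^\circ n_{11})+\mathrm{const}\cdot\beta\beta^\circ-A^{-2}n_{22}.
\end{aligned}
\end{equation}

We work in a sufficiently narrow sector $S=\{|\arg k|<\vartheta\}$. Put
\[
a=p_1(\g),\quad b=p_1(0),\quad \kappa=\frac1{4k^2},\quad w=e^{-ik\g},\quad E=e^{\g|\Im k|}.
\]
By \eqref{edge}, $\alpha\sim-\frac{\kappa a}{1+i}$, $\beta\sim-\frac{\kappa a}{1-i}$ and $\rho\sim\frac{\kappa a}2$. Therefore
\[
\zeta\sim\eta\sim\kappa a,\quad J\sim i\kappa a,\qquad \zeta^\circ\sim\eta^\circ\sim\kappa b,\quad J^\circ\sim i\kappa b.
\]
In $\overline\Sigma$ we have $n_{21}=n_{11}z$ and $n_{12}=-n_{11}z^\circ$, where $z=L_{32}$. By \eqref{Born} and (J), $z=-\frac\kappa2(a+dw^{-1}-bw^{-2})+O(k^{-3})$. Using complex conjugation for the lower half of $S$, we obtain, uniformly in $S$,
\begin{equation}\label{asn}
\begin{gathered}
\frac{n_{11}}A=w+o(E),\quad \frac{n_{22}}A=w^{-1}+o(E),\quad \frac{n_{21}}{\kappa A}=X_1+o(E),\quad \frac{n_{12}}{\kappa A}=X_2+o(E),\\
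X_1=-\tfrac12(aw+d-bw^{-1}),\qquad X_2=-\tfrac12(aw^{-1}+d-bw).
\end{gathered}
\end{equation}

Let $s_1=\wt\alpha^\circ/\alpha^\circ$, $s_2=\wt\beta^\circ/\beta^\circ$ and $G=\diag(1,s_1,s_2,s_1s_2)$. The matrix $G\wt MG^{-1}$ is symplectic. We denote by $\delta$ the increment of a quantity when $M$ is replaced by $G\wt MG^{-1}$. Then $\delta\alpha^\circ=\delta\beta^\circ=0$, and the four known minors have zero increments. The relation $\wt{\mathbf L}\approx F\mathbf LF^{-1}$, with $F_{11}=1$, forces $F_{44}\approx F_{22}F_{33}$. So $G\approx F^{-1}$, and by \eqref{ray} the vector
\[
\theta=(\delta\log\alpha,\ \delta\log\beta,\ \delta\log\rho,\ \delta\log\rho^\circ)
\]
is exponentially small in $S$. Equations \eqref{D34} can be solved for $n_{12},n_{21}$, because $\zeta\eta-\zeta^\circ\eta^\circ\sim\kappa^2(a^2-b^2)$ and $|a|\ne|b|$. Hence, for small $\vartheta$, the increments $\delta\bn/A$ and then $\delta\log A$ are exponentially small as well. Introduce the analytic, exponentially small vector
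\[
\ve=\big(\delta\log(\zeta\zeta^\circ),\ \delta\log(\eta\eta^\circ),\ \kappa^{-2}\delta\log\sigma_1,\ \kappa^{-2}\delta\log\sigma_2,\ \kappa^{-2}\delta\log A\big).
\]
Complex conjugation permutes its components, so $|\ve(\bar k)|=|\ve(k)|$.

\smallskip
\emph{Step 2: a relation for $\ve$.} We compute the increments of $\zeta\zeta^\circ$, $\eta\eta^\circ$, $\sigma_1\sigma_2$ and $\sigma_2/\sigma_1$, and divide the last one by $\kappa$. Up to $o(|\theta|+|\ve|)$ this gives
\[
\ve_1=2\theta_1-\theta_3-\theta_4,\quad \ve_2=2\theta_2-\theta_3-\theta_4,\quad \theta_3+\theta_4=0,\quad a(\theta_1+\theta_2-\theta_3)=b\theta_4 .
\]
Hence $\theta=O(|\ve|)$, and up to $o(|\ve|)$
\[
\delta\log\zeta^\circ=\delta\log\eta^\circ=-\theta_4=t,\qquad t:=\frac{a(\ve_1+\ve_2)}{2(a-b)} .
\]
Write $\delta n_{21}=\kappa A\xi_1$ and $\delta n_{12}=\kappa A\xi_2$. Take increments in \eqref{D34}, divide by $\sigma_j\kappa^2A$ and use \eqref{asn}. We obtain $\xi_1,\xi_2=O(E|\ve|)$ and
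\[
a\xi_1-b\xi_2+T_1=o(E|\ve|),\qquad a\xi_2-b\xi_1+T_2=o(E|\ve|),
\]
where
\[
\begin{aligned}
T_1&=\ve_3w+a(\ve_1-t)X_1-btX_2-ab\,\ve_1w^{-1},\\
T_2&=\ve_4w^{-1}+a(\ve_2-t)X_2-btX_1-ab\,\ve_2w.
\end{aligned}
\]
The identity $\det\bn=A^2$ gives $X_2\xi_1+X_1\xi_2+2\ve_5=o(E^2|\ve|)$. Eliminating $\xi_1,\xi_2$, we arrive at
\begin{equation}\label{syz}
\sum_{l=-2}^2\phi_lw^l:=T_1\big((a-b)w^{-1}+d\big)+T_2\big((a-b)w+d\big)+4(a-b)\ve_5=o(E^2|\ve|).
\end{equation}
The vector $\phi=(\phi_l)$ is obtained from $\ve$ by a constant matrix, and this matrix is invertible. Indeed,
\[
\phi_{-2}=-\tfrac12ab(a-b)\ve_1,\qquad \phi_2=-\tfrac12ab(a-b)\ve_2,
\]
and if $\ve_1=\ve_2=0$, then $\phi_1=d\ve_3$, $\phi_{-1}=d\ve_4$ and $\phi_0=(a-b)(\ve_3+\ve_4+4\ve_5)$.

\smallskip
\emph{Step 3: the Riesz measure.} Suppose from now on that $\ve\not\equiv0$. We claim that for every $L^1_{loc}(S)$ limit $u_\ve$ of $r^{-1}\log|\ve(rk)|$,
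\begin{equation}\label{mass}
u_\ve-\tfrac\g2|\Im k|\quad\text{is subharmonic in }S.
\end{equation}
Put $\psi_j=\sum_{l\le j}\phi_lw^{l-j-1/2}$ and $\psi=(\psi_{-2},\dots,\psi_1)$. Fix $Y>0$, and let $|\Im k|\le Y$ and $\Re k\to\infty$. By \eqref{syz}, $\psi_j=-\sum_{l>j}\phi_lw^{l-j-1/2}+o(|\phi|)$. We use the first expression for $|w|\ge1$ and the second for $|w|\le1$. Conversely, $\phi_j=w^{1/2}\psi_j-w^{-1/2}\psi_{j-1}$, with $\psi_{-3}=0$ and $\psi_2=o(|\phi|)$. Thus, for large $\Re k$,
\[
C^{-1}|\phi|\le E^{1/2}|\psi|\le C|\phi|
\]
with $C$ independent of $Y$. So in this strip $\log|\phi|-\frac\g2|\Im k|$ differs from the subharmonic function $\log|\psi|$ by at most $\log C$.

Take $0\le\varphi_1\in C_0^\infty(\R_+)$, and $\varphi_2\in C_0^\infty(-1,1)$ with $0\le\varphi_2\le1=\varphi_2(0)$. Then
\[
\int\varphi_1\Big(\frac{\Re k}r\Big)\varphi_2\Big(\frac{\Im k}Y\Big)\,\nabla^2\log|\phi|\ \ge\ \g r\int\varphi_1-C\Big(\frac rY+\frac Yr\Big).
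\]
Divide by $r$, let $r\to\infty$, and then let $Y\to\infty$. We see that the positive measure $\nabla^2u_\ve$ dominates $\g$ times the length measure on $\R_+$. This is \eqref{mass}.

\smallskip
\emph{Step 4: the indicator of $g$.} By \eqref{block}, $M_{11}=A$, and the quotients $M_{22}/A$, $M_{33}/A$, $M_{44}/A$ equal $i\alpha\alpha^\circ$, $-i\beta\beta^\circ$, $-\rho\rho^\circ$, up to terms with increments $O(e^{-c|k|}|\ve|)$. Hence $|g|\le C|A||\ve|$, and
\begin{equation}\label{Gam}
\theta_1,\ \theta_2,\ \theta_3+\theta_4,\ \ve_5=O(\Gamma),\qquad \Gamma=|k|^C|g/A|+e^{-c|k|}|\ve| .
\end{equation}
It remains to estimate $\theta_3$. We do this on closed subsectors of $S\cap\Sigma$, where $\lambda=\delta\log z$ and $\delta\log z^\circ$ are $O(|\ve|)$. Substitute $n_{22}/n_{11}=-zz^\circ+A^2/n_{11}^2$ in \eqref{D34}. We find that the three products $zz^\circ$, $L^{24}L^{\circ24}$, $L^{34}L^{\circ34}$ have increments $O(e^{-c|k|}|\ve|)$. Here $L^{24}=u_{24}+zv_{24}\sim-\kappa a/2$ and $L^{34}=u_{34}+zv_{34}\sim-\kappa^2a^2/4$. Write $\langle f\rangle=f-f^\circ$. Taking logarithmic increments and using \eqref{Gam}, we get
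\[
\lambda\Big\langle\frac{zv_{24}}{L^{24}}\Big\rangle-\theta_3\Big\langle\frac{\rho}{L^{24}}\Big\rangle=O(\Gamma),\qquad
\lambda\Big\langle\frac{zv_{34}}{L^{34}}\Big\rangle-\theta_3\Big\langle\frac{z\rho}{L^{34}}\Big\rangle=O(\Gamma).
\]
The determinant $\mathcal J\in\cA(\Sigma)$ of this system is a rational function of $z,z^\circ$ over $K_2$. Its value at $z=\infty$, $z^\circ=0$ is $(1+J)^{-1}+(1-J^\circ)^{-1}\ne0$. By Lemma~\ref{Lind}, $\mathcal J\neq0$ in $K$ for every $\cU$. So $r^{-1}\log|\mathcal J(rk)|\to0$ in $L^1_{loc}$. Since $|\ve|\le|k|^C|\theta|+|\ve_5|$, we obtain $|\mathcal J||\ve|\le|k|^C\Gamma$. Therefore $g\not\equiv0$, and
\begin{equation}\label{same}
r^{-1}\big(\log|g(rk)|-\log|\ve(rk)|\big)\to\g\Re k\quad\text{locally in measure in }S.
\end{equation}

For some $N$ the function $k^Ng$ is entire and not identically zero. So its scaling limits $u$ are subharmonic in $\C$, and their maximum on each circle centered at $0$ is nonnegative. They satisfy $u(ik)=u(k)$, and $u\le\g\max(|\Re k|,|\Im k|)$ by Lemma~\ref{LG}. Put
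\[
h(k)=\tfrac\g2\big(|\Re k|+|\Im k|\big).
\]
By \eqref{mass} and \eqref{same}, the function $u-h$ is subharmonic in $\C$. It has at most linear growth and is nonpositive on the diagonals $|\Re k|=|\Im k|$. By the Phragm\'en--Lindel\"of theorem it is nonpositive everywhere, hence constant. Small circles show that the constant is $0$. Thus
\begin{equation}\label{ind}
r^{-1}\log|g(rk)|\to h(k)\quad\text{in }L^1_{loc}(\C).
\end{equation}

\smallskip
\emph{Step 5: the ray $\arg k=\pi/4$.} The sector $S_1$ is the first quadrant. In it the function $e_0=e^{(1-i)k\g/2}$ has modulus $e^h$. By \eqref{ind}, the entries of $g/e_0$ belong to $\cA(S_1)$ and do not all vanish in $K$.

Take $F$ from Proposition~\ref{Pedge} with entries in $\cA(S_1)$. Let now $\delta$ denote the increment from $M$ to $F^{-1}\wt MF$. Then $\delta\mathbf A_1\approx0$ in $S_1$. Put $D_1=\det\mathbf A_1$ and apply \eqref{CB2} with $j=1$. On a ray in $\Sigma$ close enough to $\ell_1$ we obtain
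\[
D_1\,\delta\bn_1=e_0\big(X+O(e^{-c|k|})\big).
\]
Here the four entries of the $2\times2$ matrix $X$ are those of $(\operatorname{adj}\mathbf A_1)g/e_0$, with $g$ ordered like the rows of $\mathbf A_1$. They belong to $K_1$, and $X\ne0$ by Lemma~\ref{Lrank}.

The determinant $\det\bn_1=M_{[2],[2]}$ has zero increment. So $\operatorname{Tr}(\operatorname{adj}\bn_1\cdot\delta\bn_1)+\det\delta\bn_1=0$. Multiply this by $D_1^2/(e_0M_{11})$. On our ray $e_0/M_{11}$ decays exponentially, so by \eqref{CB1} and \eqref{ray}
\[
D_1\big(X_{22}-z_1^+X_{12}-z_1^-X_{21}+z_1^+z_1^-X_{11}\big)=0\quad\text{in }K.
\]
This contradicts Lemma~\ref{Lind}. Hence $\ve\equiv0$.

\smallskip
\emph{Step 6: conclusion.} By Step~2, all the coordinates in \eqref{block} have zero increments. So $\wt M=G^{-1}MG$ in $S$, and then identically, since $G$ is meromorphic in $\C$.

Suppose that the entries of $G$ do not all have the same order at some $k_0\ne0$. Let $I$ be the set of indices with the largest order. Since $\wt M$ is analytic at $k_0$, we have $M_{jl}(k_0)=0$ for $j\in I$, $l\notin I$. This contradicts (I). So $s_1,s_2$ have no zeros or poles in $\C\setminus\{0\}$. They are quotients of entire functions of exponential type and tend to $1$ in $\Sigma$. Hence $G=\one$ and $\wt M=M$. Lemma~\ref{Lloc} gives $\wt V=V$. \qed

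\subsection{Proof of Theorem \ref{T1}}
By Proposition~\ref{P4} and the argument of Section~\ref{Baire}, it suffices to show that the admissible vectors with (J) and (I) are dense in $\cH_0^2$. The admissible vectors with (J) are dense, and they remain in this class when $f\in\cH_\infty$ is added to $q$. We show that (I) holds for a dense set of $f$.

By Baire's theorem it is enough to consider one pair of entries in a row or column, and $k$ in a compact set $X\subset\C\setminus\{0\}$. The set of $f$ for which these entries have no common zero in $X$ is open. We prove that it is dense. The derivative of $M_{jl}$ with respect to $q$ in the direction $f$ is
\[
-\frac{\mu_j}{4k^3}\int_0^\g f(x)\,y_j^\circ(\g-x)\,y_l(x)\,dx .
\]
A nontrivial solution does not vanish on an interval. So for two entries in the same row or column these functionals are linearly independent.

By compactness, at any given $q$ there are $f_1,\dots,f_N\in\cH_\infty$ such that the two entries for $q+\sum t_\nu f_\nu$ define a holomorphic submersion $(t,k)\to\C^2$, for small $t\in\C^N$ and $k$ near $X$. Its zero set is a complex manifold of dimension $N-1$. The projection of this set to $\C^N$ is a countable union of complex submanifolds of dimension less than $N$. It meets $\R^N$ in a set of measure zero, which proves density. \qed

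\subsection{Further discussions}
We list what is not settled here.

$\bullet$ For $m\ge3$ we do not know whether the resonances alone determine all $m$ coefficients of a generic operator. Proposition~\ref{Pedge} ii) holds for every $m$, and the only obstacle is the factor $F$.

$\bullet$ Both operators are supported in the same prescribed interval. For $m=3$, removing this assumption requires control of reflectionless layers such as the one in the remark after Theorem~\ref{T3}.

$\bullet$ Our results concern uniqueness. Reconstruction, stability and the characterization of resonance sets remain open.

\end{document}
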